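\documentclass[12pt,oneside,leqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\LL}{\mathcal{L}^{\bl}}
\newcommand{\PP}{\mathcal{P}_X^{\bl}}
\newcommand{\ZZ}{\mathcal{Z}_X^{\bl}}
\newcommand{\dl}{d_{\bl}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Moments of the Hurwitz zeta function: short proofs]{Short proofs of the moment formulae for the Hurwitz zeta function with a rational shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahay deduced an asymptotic formula for the $2k$th moment of $\zeta(1/2+it,\alpha)$, with $\alpha$ rational, from two conjectures on hybrid Euler-Hadamard products. We give a short proof of his theorem. We also give a short proof of the unconditional formula of Andersson and Sahay for $k=2$, with error term $O(T(\log T)^3)$. No moment estimate for an $L$-function is quoted, and no approximate functional equation is used.
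\end{abstract}

\maketitle

\section{Introduction}

The $2k$th moment of $|\zeta(1/2+it)|$ over $[T,2T]$ is expected to be asymptotic to $c_kT(\log T)^{k^2}$. The cases $k=1$ and $k=2$ are theorems of Hardy and Littlewood \cite{hl} and of Ingham \cite{ingham}. In general, Keating and Snaith \cite{ks} predict that
\begin{equation}\label{def:ck}
c_k=\frac{G(k+1)^2}{G(2k+1)}\prod_p\bigg\{\Big(1-\frac1p\Big)^{k^2}\sum_{m=0}^\infty\frac{d_k(p^m)^2}{p^m}\bigg\},
\end{equation}
where $G$ is the Barnes function and $d_k$ is the $k$-fold divisor function.

Sahay \cite{sahay} studied the same problem for the Hurwitz zeta function $\zeta(s,\alpha)$, the continuation of $\sum_{n\geqs0}(n+\alpha)^{-s}$. Throughout, $\alpha=a/q$ is fixed, with $1\leqs a\leqs q$ and $(a,q)=1$, and
\[
M_k(T;\alpha)=\int_T^{2T}|\zeta(\half+it,\alpha)|^{2k}\,dt.
\]
He conjectured that $M_k(T;\alpha)\sim c_k(\alpha)T(\log T)^{k^2}$ for $k>0$. For $k=1$ this is contained in work of Rane \cite{rane}. Under the Generalized Riemann Hypothesis, Hagen \cite{hagen1} obtained the conjectured order of magnitude for all $k>1/2$ from bounds for mixed moments of $L$-functions; see \cite{hagen2} for unconditional bounds on such mixed moments. For $k=2$ one has the following result \cite[Theorem 1.2]{sahay}, which Sahay attributes to Andersson \cite[pp.~71--72]{andersson}.

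\begin{theorem}\label{thm:fourth}
As $T\to\infty$,
\[
M_2(T;\alpha)=\frac{T(\log T)^4}{2\pi^2q}\prod_{p\mid q}\Big(1-\frac1{p+1}\Big)+O_q\big(T(\log T)^3\big).
\]
\end{theorem}

The main theorem of \cite{sahay} determines $c_k(\alpha)$ conditionally for every positive integer $k$. Our purpose is to give short proofs of that theorem and of Theorem~\ref{thm:fourth}.

We keep most of Sahay's notation. The letters $\chi,\nu$ denote characters modulo $q$, and $\chi^*$ is the primitive character, of conductor $q^*(\chi)$, that induces $\chi$. For a tuple $\bl=(\ell_\chi)$ of nonnegative integers, put $|\bl|=\sum_\chi\ell_\chi$, $\lambda=\sum_\chi\ell_\chi^2$, and
\[
\LL(s)=\prod_\chi L(s,\chi)^{\ell_\chi}=\sum_{n=1}^\infty\frac{\dl(n)}{n^s},\qquad
I(\bl)=\int_T^{2T}|\LL(\half+it)|^2\,dt.
\]
The tuple with entry $1$ at $\chi$ and $0$ elsewhere is written $\bd^\chi$. We write $s=\sigma+it$ and take $T$ large. Implied constants may depend on $q$, $k$, $\bl$ and $\epsilon$.

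The hypotheses come from the hybrid Euler-Hadamard product of Gonek, Hughes and Keating \cite{ghk}, extended to Dirichlet $L$-functions in \cite{bk,sahay}. It approximates $L(s,\chi)$ by $P_X(s,\chi)Z_X(s,\chi)$, where
\[
P_X(s,\chi)=\bigg\{\prod_{p\mid q}\Big(1-\frac{\chi^*(p)}{p^s}\Big)\bigg\}\exp\bigg(\sum_{2\leqs n\leqs X}\frac{\chi^*(n)\Lambda(n)}{n^s\log n}\bigg)
\]
and
\[
Z_X(s,\chi)=\exp\bigg(-\sum_\rho\int_0^\infty u(x)E_1\big((s-\rho)\log X\log x\big)\,dx\bigg).
\]
Here $\rho$ runs over the zeros of $L(s,\chi^*)$ with $0\leqs\Re\rho\leqs1$, $E_1$ is the exponential integral, and $u(x)=Xf(X\log(x/e)+1)/x$ for a fixed smooth $f\geqs0$ of mass one supported on $[0,1]$. The form of $Z_X$ will play no part in the proofs. Put
\[
\PP(s)=\prod_\chi P_X(s,\chi)^{\ell_\chi},\qquad \ZZ(s)=\prod_\chi Z_X(s,\chi)^{\ell_\chi}.
\]
The next two statements are \cite[Conjectures 1.4 and 1.6]{sahay}. In both, $s=1/2+it$, and $X,T\to\infty$ subject to $X\ll(\log T)^{2-\epsilon}$ for a fixed $\epsilon>0$.

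\begin{conjecture}[Splitting]\label{conj:split}
\[
\frac{I(\bl)}{T}\sim\bigg(\frac1T\int_T^{2T}|\PP(s)|^2\,dt\bigg)\bigg(\frac1T\int_T^{2T}|\ZZ(s)|^2\,dt\bigg).
\]
\end{conjecture}

\begin{conjecture}\label{conj:rmt}
With $\gamma$ denoting Euler's constant,
\[
\frac1T\int_T^{2T}|\ZZ(s)|^2\,dt\sim\prod_\chi\frac{G(\ell_\chi+1)^2}{G(2\ell_\chi+1)}\bigg(\frac{\log(q^*(\chi)T)}{e^\gamma\log X}\bigg)^{\ell_\chi^2}.
\]
\end{conjecture}

To describe the contribution of the primes, let
\[
\mu_p=\sum_{m=0}^\infty\frac{|\dl(p^m)|^2}{p^m},\qquad
A(\bl)=\lim_{x\to\infty}\prod_{p\leqs x}\Big(1-\frac1p\Big)^{\lambda}\mu_p.
\]
We first reprove \cite[Theorem 1.5]{sahay}.

\begin{theorem}\label{thm:euler}
Fix $\bl$ and $\epsilon>0$. If $\max(2,q)\leqs X\ll(\log T)^{2-\epsilon}$, then
\[
\frac1T\int_T^{2T}|\PP(\half+it)|^2\,dt=A(\bl)(e^\gamma\log X)^\lambda\Big(1+O\Big(\frac1{\log X}\Big)\Big).
\]
\end{theorem}

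We then deduce the main theorem, \cite[Theorem 1.8]{sahay}.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer, and assume Conjectures~\ref{conj:split} and~\ref{conj:rmt} for all $\bl$ with $|\bl|=k$. Then $M_k(T;\alpha)\sim c_k(\alpha)T(\log T)^{k^2}$, where
\begin{equation}\label{eqn:constant}
c_k(\alpha)=c_k\frac{q^k}{\varphi(q)^{2k-1}}\prod_{p\mid q}\bigg\{\sum_{m=0}^\infty\binom{m+k-1}{k-1}^2p^{-m}\bigg\}^{-1}.
\end{equation}
\end{theorem}

The statement in \cite{sahay} formally admits $k=0$, although the conjecture it refers to concerns $k>0$. In that case $M_0(T;\alpha)=T$, and \eqref{eqn:constant} does not apply.

Let us compare the proofs with the earlier ones. We retain Sahay's plan of expressing $\zeta(s,\alpha)$ through Dirichlet $L$-functions and showing by Cauchy-Schwarz that only their pure powers contribute. There are three simplifications.

First, the proof of Theorem~\ref{thm:euler} in \cite{sahay} replaces $P_X$ by an auxiliary product from \cite{bk}, truncates this to a Dirichlet polynomial, and applies Mertens' theorem in each residue class with its explicit constant. We integrate $|\PP|^2$ term by term and compare local factors by Parseval's identity.

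Second, \cite[\S6.2]{sahay} expands $|\zeta(s,\alpha)|^{2k}$ by the multinomial theorem and treats four classes of terms. We use one pointwise inequality, obtained by singling out the largest $L$-function. The principle that one term dominates a linear combination of $L$-functions is familiar from Bombieri and Hejhal \cite{bh}.

Third, the proof of Theorem~\ref{thm:fourth} in \cite{sahay} quotes the deep formulae of Topacogullari \cite{topa} for the mean square of $L(s,\chi)L(s,\nu)$; an early case of this mean square is due to Motohashi \cite{motohashi}. We prove what is needed from the one-line identity \eqref{eqn:key}, which shows that a partial sum of the Dirichlet series and its remainder have nearly the same mean square. The closest earlier argument known to us is Ramachandra's proof \cite{rama} of Ingham's theorem, of which \cite[\S5]{cs} gives a detailed account. From it we take the use of the Montgomery-Vaughan mean value theorem and the idea of moving oscillating terms off the critical line. That proof begins by writing $|\zeta(1/2+it)|^2$ as a sum of seven terms by Mellin inversion, and then estimates their squares and cross products. Our identity makes such a decomposition unnecessary. Estimating the remainder in the half-plane of absolute convergence is a device that also appears in Heath-Brown's work on fractional moments \cite{hb}.

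Sections~\ref{sec:euler} and~\ref{sec:main} contain the complete proof of Theorem~\ref{thm:main}, and Section~\ref{sec:fourth} proves Theorem~\ref{thm:fourth}. The classical facts we use are stated where they are first needed.

\section{Proof of Theorem~\ref{thm:euler}}\label{sec:euler}

We use Mertens' estimates \cite[Theorems 2.7 and 4.11]{mvbook}: for $x\geqs2$ and a nonprincipal character $\psi$ modulo $q$,
\[
\prod_{p\leqs x}\Big(1-\frac1p\Big)^{-1}=e^\gamma\log x+O(1),\qquad
\sum_{p>x}\frac{\psi(p)}p\ll\frac1{\log x}.
\]
We have $\mu_p\geqs1$, $\dl(p)=\sum_\chi\ell_\chi\chi(p)$ and $|\dl|\leqs d_k$, where $k=|\bl|$. Hence, for $p\nmid q$,
\[
\log\bigg\{\Big(1-\frac1p\Big)^\lambda\mu_p\bigg\}=\sum_{\chi\neq\nu}\ell_\chi\ell_\nu\frac{\chi\ov\nu(p)}p+O\Big(\frac1{p^2}\Big).
\]
It follows that $A(\bl)$ exists and is positive, and that
\begin{equation}\label{eqn:mertens}
\prod_{p\leqs x}\mu_p=A(\bl)(e^\gamma\log x)^\lambda\Big(1+O\Big(\frac1{\log x}\Big)\Big).
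\end{equation}

Now expand the exponentials to write $\PP(s)=\sum_nb(n)n^{-s}$. We may suppose that $\epsilon<1$, and we put $\eta=\epsilon/4$. Since $\Lambda(n)\leqs\log n$ and $X^{1/2+\eta}=o(\log T)$,
\[
\sum_n\frac{|b(n)|}{n^{1/2-\eta}}\ll\exp\bigg(k\sum_{n\leqs X}\frac1{n^{1/2-\eta}}\bigg)\leqs\exp\big(2kX^{1/2+\eta}\big)=T^{o(1)}.
\]
If $m\neq n$, then $|\log(m/n)|\geqs1/(mn)$. The mean of $(m/n)^{it}$ over $[T,2T]$ therefore has modulus at most $\min(1,2mn/T)\leqs(2mn/T)^\eta$. Integrating term by term gives
\begin{equation}\label{eqn:diagonal}
\frac1T\int_T^{2T}|\PP(\half+it)|^2\,dt=\sum_n\frac{|b(n)|^2}n+O(T^{-\eta/2}).
\end{equation}

To evaluate the sum, let
\[
f_p(z)=\prod_\chi(1-\chi(p)z)^{-\ell_\chi},\qquad
h_p(z)=\sum_\chi\ell_\chi\sum_{m:\,p^m>X}\frac{\chi^*(p)^mz^m}m,
\]
and $\tilde f_p=f_pe^{-h_p}$. As $X\geqs q$, the definition of $P_X$ says that $\PP(s)=\prod_{p\leqs X}\tilde f_p(p^{-s})$. By Parseval's identity, $\mu_p$ is the mean square of $f_p$ on the circle $|z|=p^{-1/2}$. Likewise, the sum in \eqref{eqn:diagonal} is $\prod_{p\leqs X}\tilde\mu_p$, where $\tilde\mu_p$ is the mean square of $\tilde f_p$ on that circle.

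We compare $\tilde\mu_p$ with $\mu_p$ in two ways. On the circle we have $h_p\ll X^{-1/2}$, so $\tilde\mu_p/\mu_p=1+O(X^{-1/2})$. Also, for $p\leqs X$ the functions $f_p$ and $\tilde f_p$ have the same constant and linear Taylor coefficients, and both are $O(1)$ on $|z|\leqs3/4$. Cauchy's estimates and Parseval's identity then give
\[
\tilde\mu_p-\mu_p\ll\sum_{m\geqs2}\Big(\frac{16}{9p}\Big)^m\ll\frac1{p^2}.
\]
Since $\sum_p\min(X^{-1/2},p^{-2})\ll X^{-1/4}$, we conclude that
\[
\sum_n\frac{|b(n)|^2}n=\big(1+O(X^{-1/4})\big)\prod_{p\leqs X}\mu_p.
\]
The theorem now follows from \eqref{eqn:mertens} and \eqref{eqn:diagonal}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The Case \texorpdfstring{$k\geqs2$}{k at least 2}}

The following reduction is unconditional.

\begin{proposition}\label{prop:reduction}
For each integer $k\geqs2$,
\[
M_k(T;\alpha)=\frac{q^k}{\varphi(q)^{2k}}\sum_\chi I(k\bd^\chi)
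+O\bigg(\sum_{\chi\neq\nu}\sqrt{I(k\bd^\chi)\,I\big((k-1)\bd^\chi+\bd^\nu\big)}\bigg).
\]
\end{proposition}

\begin{proof}
For any complex numbers $z_1,\dots,z_J$,
\begin{equation}\label{eqn:largest}
\Big|\sum_jz_j\Big|^{2k}=\sum_j|z_j|^{2k}+O_{k,J}\Big(\sum_{i\neq j}|z_i|^{2k-1}|z_j|\Big).
\end{equation}
Indeed, suppose that $z_1$ has the largest modulus, and put $R=\sum_{j>1}|z_j|$. Then $|\sum_jz_j|$ is at most $J|z_1|$ and differs from $|z_1|$ by at most $R$. Thus both $|\sum_jz_j|^{2k}$ and $\sum_j|z_j|^{2k}$ equal $|z_1|^{2k}+O_{k,J}(|z_1|^{2k-1}R)$.

By orthogonality of characters,
\[
\zeta(s,\alpha)=\frac{q^s}{\varphi(q)}\sum_\chi\ov\chi(a)L(s,\chi).
\]
Apply \eqref{eqn:largest} to the numbers $z_\chi=\ov\chi(a)L(\half+it,\chi)$ and integrate, using Cauchy-Schwarz on the product $|z_\chi^k|\cdot|z_\chi^{k-1}z_\nu|$.
\end{proof}

Take $X=\log T$ in Theorem~\ref{thm:euler} and the two conjectures. The powers of $e^\gamma\log X$ cancel, and for $|\bl|=k$ we obtain
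\begin{equation}\label{eqn:I}
I(\bl)\sim A(\bl)\,T(\log T)^\lambda\prod_\chi\frac{G(\ell_\chi+1)^2}{G(2\ell_\chi+1)}.
\end{equation}
(This recovers \cite[Theorem 1.7]{sahay}.) The two tuples in Proposition~\ref{prop:reduction} have $\lambda=k^2$ and $\lambda=(k-1)^2+1$. The error term there is thus $O(T(\log T)^{k^2-k+1})$, which is negligible for $k\geqs2$.

For $\bl=k\bd^\chi$ we have $\dl=\chi d_k$. So $\mu_p=\sum_md_k(p^m)^2p^{-m}$ if $p\nmid q$, and $\mu_p=1$ if $p\mid q$. Comparing \eqref{eqn:I} with \eqref{def:ck} gives
\[
I(k\bd^\chi)\sim c_kT(\log T)^{k^2}\prod_{p\mid q}\bigg\{\sum_{m=0}^\infty\frac{d_k(p^m)^2}{p^m}\bigg\}^{-1}.
\]
Since $d_k(p^m)=\binom{m+k-1}{k-1}$, summing over the $\varphi(q)$ characters proves Theorem~\ref{thm:main} for $k\geqs2$.

\subsection{The Case \texorpdfstring{$k=1$}{k=1}}

Here \eqref{eqn:constant} reads $c_1(\alpha)=1$, and the classical argument for $\zeta(s)$ applies without any hypothesis. We need the mean value theorem of Montgomery and Vaughan \cite{mv}: if $\sum|a_n|$ and $\sum n|a_n|^2$ converge, then for all real $Y$ and $H>0$,
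\begin{equation}\label{eqn:mv}
\int_Y^{Y+H}\Big|\sum_{n\geqs1}a_nn^{-it}\Big|^2\,dt=\sum_{n\geqs1}|a_n|^2\big(H+O(n)\big),
\end{equation}
with an absolute implied constant. We also need the Kusmin-Landau inequality \cite[Theorem 2.1]{gk}: if $\phi'$ is continuous and monotonic and $0<\theta\leqs|\phi'|\leqs1/2$ on an interval, then the sum of $e^{2\pi i\phi(n)}$ over that interval is $O(1/\theta)$.

Let $s=1/2+it$ with $T\leqs t\leqs2T$. Euler's summation formula gives
\[
\zeta(s,\alpha)=\sum_{n=0}^N\frac1{(n+\alpha)^s}+\frac{(N+\alpha)^{1-s}}{s-1}-s\int_N^\infty\frac{x-\lfloor x\rfloor}{(x+\alpha)^{s+1}}\,dx,
\]
and for $N=\lfloor T^2\rfloor$ the last two terms are $O(1)$. The Kusmin-Landau inequality gives $\sum_{T<n\leqs x}(n+\alpha)^{-it}\ll x/T$. By partial summation, the terms with $T<n\leqs N$ also contribute $O(1)$. Thus
\[
\zeta(s,\alpha)=q^s\sum_{0\leqs n\leqs T}(qn+a)^{-s}+O(1).
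\]
By \eqref{eqn:mv}, the squared modulus of the main term has integral
\[
q\sum_{0\leqs n\leqs T}\frac{T+O(qn+a)}{qn+a}=T\log T+O(T)
\]
over $[T,2T]$. The triangle inequality in $L^2$ gives $M_1(T;\alpha)\sim T\log T$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:fourth}}\label{sec:fourth}

\subsection{The Mean Square of a Product of Two \texorpdfstring{$L$}{L}-functions}

In the next proposition the characters may be equal, and they need not be primitive.

\begin{proposition}\label{prop:two}
Let $F(s)=L(s,\chi)L(s,\nu)=\sum_nr(n)n^{-s}$. Suppose that, for a fixed $\beta\geqs0$ and all $x\geqs1$,
\begin{equation}\label{eqn:beta}
\sum_{n\leqs x}|r(n)|^2\ll x(\log2x)^\beta.
\end{equation}
Then
\[
\int_T^{2T}|F(\half+it)|^2\,dt=2T\sum_{n\leqs T}\frac{|r(n)|^2}n+O\big(T(\log T)^\beta\big).
\]
\end{proposition}

\begin{proof}
We work in the rectangle $\mathcal R$ given by $1/4\leqs\sigma\leqs2$ and $T/2\leqs t\leqs3T$. There $F$ is holomorphic, and $F\ll T^2$ by partial summation. The functional equation of $L(s,\chi^*)$ \cite[\S10.1]{mvbook} shows that $L(1-s,\ov\chi)$ equals $L(s,\chi)$ multiplied by
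\[
\omega\Big(\frac{q^*(\chi)}\pi\Big)^{s-1/2}\frac{\Gamma((s+\kappa)/2)}{\Gamma((1-s+\kappa)/2)}\prod_{p\mid q}\frac{1-\ov{\chi^*}(p)p^{s-1}}{1-\chi^*(p)p^{-s}},
\]
where $|\omega|=1$ and $\kappa\in\{0,1\}$ depend only on $\chi$. This factor is holomorphic on $\mathcal R$, and is $O(T^{\sigma-1/2})$ there by Stirling's formula. Let $\Psi$ be the product of these factors for $\chi$ and $\nu$. Then
\[
\Psi(s)\ll T^{2\sigma-1}\ \text{ on }\mathcal R,\qquad \Psi F=\ov F\ \text{ on the critical line.}
\]

Put $D(s)=\sum_{n\leqs T}r(n)n^{-s}$ and $E=F-D$. On the critical line,
\begin{equation}\label{eqn:key}
|E|^2-|D|^2=\Re\big\{\ov F\,(E-D)\big\}=\Re\big\{\Psi\,(E^2-D^2)\big\}.
\end{equation}
The entire function $D^*(s)=\ov{D(1-\ov s)}$ agrees with $\ov D$ on that line. So expanding $|F|^2=|D+E|^2$ and using \eqref{eqn:key} gives
\begin{equation}\label{eqn:identity}
|F|^2=2|D|^2+\Re\big\{\Psi E^2+2ED^*-\Psi D^2\big\}\qquad(\sigma=\half).
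\end{equation}

The three terms in braces are holomorphic on $\mathcal R$, and each is small on one of its vertical sides. To see this, write $B=(\log T)^\beta$. From \eqref{eqn:mv}, \eqref{eqn:beta} and dyadic summation,
\[
\int_{T/2}^{3T}|E(2+it)|^2\,dt\ll\sum_{n>T}\frac{|r(n)|^2}{n^3}\ll T^{-2}B,
\]
and, for $\sigma=-1$ and $\sigma=1/4$,
\[
\int_{T/2}^{3T}|D(\sigma+it)|^2\,dt\ll T\sum_{n\leqs T}\frac{|r(n)|^2}{n^{2\sigma}}\ll T^{2-2\sigma}B.
\]
Note that $|D^*(2+it)|=|D(-1+it)|$. Using the bound for $\Psi$ and Cauchy-Schwarz, we obtain
\begin{equation}\label{eqn:sides}
\begin{aligned}
\int_{T/2}^{3T}\big|(\Psi E^2+2ED^*)(2+it)\big|\,dt&\ll TB,\\
\int_{T/2}^{3T}\big|(\Psi D^2)(\tfrac14+it)\big|\,dt&\ll TB.
\end{aligned}
\end{equation}

It remains to move the contours, for which we use a standard Gaussian smoothing. Let $J_\pm=[T\mp\sqrt T,\,2T\pm\sqrt T]$ and
\[
W_\pm(s)=\frac1{\sqrt\pi}\int_{J_\pm}e^{(s-1/2-iy)^2}\,dy,\qquad w_\pm(t)=W_\pm(\half+it).
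\]
Then $W_\pm$ is entire, $0\leqs w_\pm\leqs1$, and $W_\pm(s)\ll w_\pm(t)$ on $\mathcal R$. At distance at least $\Delta$ from the endpoints of $J_\pm$, the function $w_\pm$ differs from the indicator function of $J_\pm$ by at most $e^{-\Delta^2}$. In particular, $W_\pm\ll e^{-T}$ on the horizontal sides of $\mathcal R$, and
\begin{equation}\label{eqn:sandwich}
w_-(t)-e^{-T}\leqs\mathbf 1_{[T,2T]}(t)\leqs w_+(t)+e^{-T}.
\end{equation}

Multiply \eqref{eqn:identity} by $w_\pm$ and integrate over $[T/2,3T]$. By Cauchy's theorem, move the integral of $(\Psi E^2+2ED^*)W_\pm$ to $\sigma=2$, and that of $\Psi D^2W_\pm$ to $\sigma=1/4$. The horizontal segments contribute $O(1)$, because $\Psi$, $D$, $D^*$ and $E$ are bounded by a power of $T$ on $\mathcal R$. Hence, by \eqref{eqn:sides},
\[
\int_{T/2}^{3T}|F(\half+it)|^2w_\pm(t)\,dt=2\int_{T/2}^{3T}|D(\half+it)|^2w_\pm(t)\,dt+O(TB).
\]
Extending the last integral to the real line changes it by $O(1)$. By Fubini's theorem and \eqref{eqn:mv}, it then becomes
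\[
\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-v^2}\int_{v+J_\pm}|D(\half+it)|^2\,dt\,dv=(T\pm2\sqrt T)\sum_{n\leqs T}\frac{|r(n)|^2}n+O(TB).
\]
The sum is $O(B\log T)$, so the term $\pm2\sqrt T$ may be dropped. Both signs thus give the asserted formula, and \eqref{eqn:sandwich} finishes the proof.
\end{proof}

\subsection{The Fourth Moment of \texorpdfstring{$\zeta(s,\alpha)$}{the Hurwitz zeta function}}

Suppose first that $\chi\neq\nu$. Then $r=\dl$ for $\bl=\bd^\chi+\bd^\nu$, which has $\lambda=2$. By multiplicativity and \eqref{eqn:mertens},
\[
\sum_{n\leqs x}\frac{|r(n)|^2}n\leqs\prod_{p\leqs x}\mu_p\ll(\log2x)^2.
\]
So \eqref{eqn:beta} holds with $\beta=2$, and Proposition~\ref{prop:two} gives
\begin{equation}\label{eqn:mixed}
I(\bd^\chi+\bd^\nu)\ll T(\log T)^2.
\end{equation}

Now suppose that $\chi=\nu$, so that $r=\chi d_2$. We use the elementary estimates
\[
\sum_{n\leqs x}d_4(n)\ll x(\log2x)^3,\qquad
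\sum_{n\leqs x}\frac{d_4(n)}n=\frac{(\log x)^4}{24}+O\big((\log2x)^3\big),
\]
valid for $x\geqs1$. As $d_2(n)^2\leqs d_4(n)$, the first gives \eqref{eqn:beta} with $\beta=3$. The identity $\sum_m(m+1)^2z^m=(1-z^2)/(1-z)^4$ shows that $|r|^2$ is the Dirichlet convolution $d_4*g$, where
\[
\sum_{m=1}^\infty\frac{g(m)}{m^s}=\frac1{\zeta(2s)}\prod_{p\mid q}\frac{(1-p^{-s})^3}{1+p^{-s}}.
\]
This series converges absolutely for $\sigma>1/2$. Therefore
\begin{align*}
\sum_{n\leqs T}\frac{|r(n)|^2}n
&=\sum_{m\leqs T}\frac{g(m)}m\bigg\{\frac{(\log T)^4}{24}+O\big((\log T)^3\log2m\big)\bigg\}\\
&=\frac{(\log T)^4}{24\,\zeta(2)}\prod_{p\mid q}\frac{(1-1/p)^3}{1+1/p}+O\big((\log T)^3\big),
\end{align*}
and Proposition~\ref{prop:two} gives
\begin{equation}\label{eqn:pure}
I(2\bd^\chi)=\frac{T(\log T)^4}{2\pi^2}\,\frac{\varphi(q)^3}{q^3}\prod_{p\mid q}\Big(1-\frac1{p+1}\Big)+O\big(T(\log T)^3\big).
\end{equation}

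Finally, insert \eqref{eqn:mixed} and \eqref{eqn:pure} into Proposition~\ref{prop:reduction} with $k=2$. The error term there is $O(T(\log T)^3)$. The main term is $q^2/\varphi(q)^3$ times the right side of \eqref{eqn:pure}. This proves Theorem~\ref{thm:fourth}. \qed

\end{document}
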